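\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Short proofs for indirect chemotaxis]{Short proofs of global solvability and unboundedness for quasilinear chemotaxis with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem for $u_t=\nabla\cdot(D(u)\nabla u-S(u)\nabla v)$, $v_t=\Delta v-v+w$, $w_t=\Delta w-w+u$ in a smooth bounded domain of $\mathbb R^n$, the model case being $D(s)=(s+1)^{-\alpha}$ and $S(s)=(s+1)^{\beta-1}s$.

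Mao and Li proved that all solutions are global when $\beta<2/n$ and $n\geq2$, and that in a ball there are unbounded solutions of every mass when $\alpha+\beta>4/n$ and $n\geq4$.

We give short proofs of both theorems for general $D$ and $S$, under weaker hypotheses. The first follows from the maximum principle and extends to $\beta=2/n$. The second follows by averaging in time one radial identity, valid for all $n\geq4$, and involves neither steady states nor compactness.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the chemotaxis system
\begin{equation}\label{sys}
\begin{cases}
u_t=\nabla\cdot(D(u)\nabla u)-\nabla\cdot(S(u)\nabla v),& t>0,\ x\in\Omega,\\
v_t=\Delta v-v+w,& t>0,\ x\in\Omega,\\
w_t=\Delta w-w+u,& t>0,\ x\in\Omega,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,& t>0,\ x\in\partial\Omega,\\
(u,v,w)(\cdot,0)=(u_0,v_0,w_0),& x\in\Omega,
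\end{cases}
\end{equation}
where $\Omega\subset\mathbb R^n$ is a smooth bounded domain and
\begin{equation}\label{h:data}
0\leq u_0\in C^\vartheta(\overline\Omega)\ \text{ for some }\vartheta\in(0,1),
\qquad 0\leq v_0,w_0\in W^{1,\infty}(\Omega).
\end{equation}
Cells of density $u$ climb the gradient of a signal $v$, which they produce only through the intermediate $w$. The standard examples of diffusivity and sensitivity are
\begin{equation}\label{eq:prototype}
D(s)=K_D(s+1)^{-\alpha},\qquad S(s)=k_S(s+1)^{\beta-1}s,
\end{equation}
with $\alpha,\beta\in\mathbb R$ and $K_D,k_S>0$.

The additional equation raises the critical dimension of the Keller--Segel model from two to four. This shows in the following results.
\begin{itemize}
\item For $D\equiv1$ and $S(s)=s$, Fujie and Senba \cite{FS17,FS19} found a Lyapunov functional and a critical mass in dimension four.
\item Ding and Wang \cite{DW} proved boundedness when $\alpha+\beta<\min\{1+2/n,4/n\}$.
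\item For a variant with an elliptic second equation, Tao and Winkler \cite{TW} obtained finite-time blowup when $n\geq3$, $\alpha+\beta>4/n$ and $\beta>2/n$.
\item For \eqref{sys}, Mao and Li \cite{ML} proved global solvability when $n\geq2$ and $\beta<2/n$, and the existence of unbounded radial solutions when $n\geq4$ and $\alpha+\beta>4/n$. Both of their theorems allow general $D$ and $S$.
\end{itemize}
Since then Mao, Liu and Li have obtained finite-time blowup in \eqref{sys}, for $n\geq5$ in \cite{MLL25} and for $n=4$ and supercritical mass in \cite{MLL26}. These two papers treat $D\equiv1$ and $S(s)=s$. For general $D$ and $S$ we know of no proofs of the theorems of \cite{ML} other than the original ones.

Our aim is to prove both theorems by simpler means. Throughout we assume only that
\begin{equation}\label{h:DS}
D,S\in C^2([0,\infty)),\qquad D>0\text{ on }[0,\infty),\qquad S>0\text{ on }(0,\infty),\qquad S(0)=0.
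\end{equation}
The further hypothesis $D(s)\geq k_D(1+s)^{-M}$ made in \cite{ML} is not needed.

The first result contains \cite[Theorem~1.1]{ML}, which assumes $S(s)\leq K_S(1+s)^{\beta-1}s$ with $\beta<2/n$.

\begin{theorem}\label{thm:global}
Let $n\geq2$, let $\Omega\subset\mathbb R^n$ be a smooth bounded domain, and assume \eqref{h:DS}. If
\[
S(s)\leq K_S(1+s)^{2/n}\quad\text{for all }s>0
\]
with some $K_S>0$, then the classical solution of \eqref{sys} is global for all data satisfying \eqref{h:data}.
\end{theorem}

For the second result, given $s_0>1$ we put
\[
G(s):=\int_{s_0}^s\int_{s_0}^\sigma\frac{D(\tau)}{S(\tau)}\dd\tau\dd\sigma,
\qquad
H(s):=\int_{s_0}^{\max\{s,s_0\}}\frac{\sigma D(\sigma)}{S(\sigma)}\dd\sigma,
\qquad s>0.
\]
Both functions are nonnegative, $G$ is convex, and $H$ is locally Lipschitz.

\begin{theorem}\label{thm:blowup}
Let $n\geq4$, let $\Omega=B_R\subset\mathbb R^n$ be a ball, and assume \eqref{h:DS}. Suppose that for some $s_0>1$ and $K>0$,
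\begin{equation}\label{h:H}
H(s)\leq
\begin{cases}
Ks/\ln s,& n=4,\\
\frac{n-4}{n}G(s)+Ks,& n>4,
\end{cases}
\qquad\text{for all }s\geq s_0,
\end{equation}
and
\begin{equation}\label{h:G}
G(s)=
\begin{cases}
o(s\ln s),& n=4,\\
o(s^{2-4/n}),& n>4,
\end{cases}
\qquad\text{as }s\to\infty.
\end{equation}
Then for every $m>0$ there are nonnegative radial data $(u_0,v_0,w_0)\in(C^\infty(\overline\Omega))^3$ with $\int_\Omega u_0=m$ whose solution blows up in finite or infinite time, that is, $u$ is unbounded on its maximal interval of existence.
\end{theorem}

This contains \cite[Theorem~1.2]{ML}. There \eqref{h:H} is assumed with $\frac{n-4-\varepsilon}{n}$ in place of $\frac{n-4}{n}$, and \eqref{h:G} is replaced by $G(s)\leq ks(\ln s)^\theta$ with $\theta<1$ if $n=4$, and by $G(s)\leq ks^{2-\gamma}$ with $\gamma>4/n$ if $n>4$.

\begin{remark}
(i). In \cite{ML}, global solvability rests on $L^p$ estimates, two applications of maximal Sobolev regularity, the Gagliardo--Nirenberg inequality and a Moser iteration. We use one bound for $\|\Delta v\|_{L^\infty}$ and compare $u$ with a function of $t$. Such comparisons are familiar for parabolic--elliptic models; see \cite{Ji} for a fully parabolic instance. Closing an estimate up to a logarithm is a device known from \cite{BKM}.

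(ii). Unboundedness is proved in \cite{ML} by the scheme of Horstmann and Wang \cite{HW} and Winkler \cite{W10a}. Schauder estimates and compactness lead from a bounded solution to a steady state. Stationary energies are then bounded below, and data of lower energy are constructed, each by separate arguments for $n=4$ and $n>4$. We keep the idea that low energy excludes boundedness, but dispense with the passage to a steady state. One identity and one family of data serve all $n\geq4$.

(iii). Several ingredients are borrowed. The energy comes from \cite{FS17,ML}. The Poho\v zaev multiplier, with a logarithmic weight in the critical dimension, was used for steady states in \cite{W10a,ML}, and the use of a Hardy--Rellich inequality for $n=4$ is due to \cite{ML}. Integrating a Poho\v zaev relation in time, with $w_t$ absorbed into $(wv_r)_t$ and $(wv)_t$, is an idea of \cite{MLL25}. The function $E$ in Section~\ref{sec:lower} is the usual Hamiltonian of a radial elliptic system, cf.\ \cite{Mi}.
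\end{remark}

For the examples \eqref{eq:prototype} the two theorems give infinite-time blowup, now also on the line $\beta=2/n$.

\begin{corollary}\label{cor}
Let $n\geq4$, let $\Omega$ be a ball, and let $D,S$ be as in \eqref{eq:prototype} with $\alpha+\beta>4/n$. Then \eqref{sys} has unbounded radial solutions of every mass $m>0$. If in addition $\beta\leq2/n$, these solutions are global.
\end{corollary}

Section~\ref{sec:pre} records a formula for the signal and the energy identity. Theorem~\ref{thm:global} is proved in Section~\ref{sec:global}. In Section~\ref{sec:lower} we bound the energy of bounded radial solutions from below, and in Section~\ref{sec:data} we exhibit data that violate this bound.

\section{Preliminaries. Signal representation and energy functional}\label{sec:pre}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The solutions in question are those of the standard local theory, see \cite[Lemma~3.1]{DW} and \cite[Section~14]{Am}.

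\begin{lemma}\label{le:local}
Assume \eqref{h:data} and \eqref{h:DS}. There are $T_{\max}\in(0,\infty]$ and a unique classical solution of \eqref{sys} with nonnegative components in $C^0(\overline\Omega\times[0,T_{\max}))\cap C^{2,1}(\overline\Omega\times(0,T_{\max}))$, such that $u$ is unbounded if $T_{\max}<\infty$. In a ball, radial data give a radial solution.
\end{lemma}

Integrating the three equations over $\Omega$ shows that $\int_\Omega u\equiv m:=\int_\Omega u_0$ and that
\begin{equation}\label{eq:mass}
\int_\Omega v\leq m,\quad\int_\Omega w\leq m\quad\text{for all }t,\text{ provided both hold at }t=0.
\end{equation}
We shall read the first equation as the linear equation
\begin{equation}\label{eq:nondiv}
u_t-D(u)\Delta u-b\cdot\nabla u=-S(u)\Delta v,\qquad b:=D'(u)\nabla u-S'(u)\nabla v.
\end{equation}
On compact subintervals of $(0,T_{\max})$ it is uniformly parabolic with bounded coefficients, so the comparison principle applies.

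Let $A:=1-\Delta$ with Neumann boundary conditions. Duhamel's formula for $w$, inserted into the one for $v$, gives
\begin{equation}\label{eq:duhamel}
\begin{aligned}
w(t)&=e^{-tA}w_0+\int_0^te^{-\tau A}u(t-\tau)\dd\tau,\\
v(t)&=e^{-tA}(v_0+tw_0)+\int_0^t\tau e^{-\tau A}u(t-\tau)\dd\tau.
\end{aligned}
\end{equation}
The energy and its dissipation are
\begin{align*}
\F(t)&:=\int_\Omega G(u)-\int_\Omega uv+\frac12\|w-Av\|_2^2+\frac12\|Av\|_2^2,\\
\D(t)&:=\int_\Omega S(u)|\nabla(G'(u)-v)|^2+2\|\nabla v_t\|_2^2+2\|v_t\|_2^2.
\end{align*}
Note that $w-Av=v_t$ for $t>0$.

\begin{lemma}\label{le:energy}
Let $u_0\in C^\infty(\overline\Omega)$ be positive on $\overline\Omega$ and let $v_0,w_0\in C_0^\infty(\Omega)$ be nonnegative. Then $u>0$ on $\overline\Omega\times[0,T_{\max})$ and
\begin{equation}\label{eq:energy}
\F(t)+\int_0^t\D=\F(0),\qquad 0<t<T_{\max}.
\end{equation}
\end{lemma}

\begin{proof}
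For small $t$, positivity holds by continuity. It persists by comparison in \eqref{eq:nondiv}, because $S(0)=0$ gives $|S(u)\Delta v|\leq cu$ on compact subintervals of $(0,T_{\max})$.

Since $w\in C^1((0,T_{\max});L^2)$, the function $v_t$ is a mild solution of $v_{tt}+Av_t=w_t$ for positive times. By the $L^2$ theory of the heat equation, $v_{tt}$ and $Av_t$ lie in $L^2_{\mathrm{loc}}((0,T_{\max});L^2)$, and $v_t\in C^0((0,T_{\max});H^1)$. This justifies the computations
\begin{align*}
\ddt\int_\Omega(G(u)-uv)&=-\int_\Omega S(u)|\nabla(G'(u)-v)|^2-\int_\Omega uv_t,\\
\int_\Omega uv_t=\int_\Omega(w_t+Aw)v_t
&=\int_\Omega(v_{tt}+Av_t)v_t+\int_\Omega(v_t+Av)Av_t\\
&=\frac12\ddt\big(\|v_t\|_2^2+\|Av\|_2^2\big)+2\int_\Omega v_tAv_t.
\end{align*}
Thus $\F'=-\D$. Finally, $\tau Ae^{-\tau A}$ has norm at most one on $L^2$, so \eqref{eq:duhamel} gives $Av(t)\to Av_0$ in $L^2$ as $t\searrow0$. Hence $\F$ is continuous at $t=0$.
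\end{proof}

\section{Global solvability. Proof of Theorem~\ref{thm:global}}\label{sec:global}

We use two classical properties of the Neumann heat semigroup: there is $C=C(\Omega)$ such that for $f\in C^0(\overline\Omega)$ and $0<\tau\leq1$,
\[
\|e^{\tau\Delta}f\|_\infty\leq\min\{\|f\|_\infty,\,C\tau^{-n/2}\|f\|_1\},
\qquad
\|\Delta e^{\tau\Delta}f\|_\infty\leq C\tau^{-1}\|f\|_\infty.
\]
The first combines the maximum principle with $L^1$--$L^\infty$ smoothing \cite[Lemma~1.3]{W10b}. The second expresses analyticity on $C^0(\overline\Omega)$ \cite{St}. Writing $\Delta e^{\tau\Delta}=\Delta e^{\tau\Delta/2}e^{\tau\Delta/2}$, we obtain
\begin{equation}\label{eq:semigroup}
\tau\|\Delta e^{\tau\Delta}f\|_\infty\leq C\min\{\|f\|_\infty,\,\tau^{-n/2}\|f\|_1\},\qquad0<\tau\leq1.
\end{equation}
By the maximum principle, $\|\Delta e^{\tau\Delta}f\|_\infty$ is nonincreasing in $\tau\in(0,\infty)$.

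The factor $\tau$ on the left of \eqref{eq:semigroup} is exactly what indirect production supplies in \eqref{eq:duhamel}. Fix $t_0\in(0,T_{\max})$ and put
\[
M(t):=e+\max_{0\leq s\leq t}\|u(s)\|_\infty.
\]
In this section constants may depend on the solution and on $t_0$, but not on $t$.

\begin{lemma}\label{le:laplace}
If $n\geq2$, then $\|\Delta v(t)\|_\infty\leq CM(t)^{1-2/n}\ln M(t)$ for $t_0\leq t<T_{\max}$.
\end{lemma}

\begin{proof}
Apply $\Delta$ to the formula for $v$ in \eqref{eq:duhamel}, where $e^{-\tau A}=e^{-\tau}e^{\tau\Delta}$. By the monotonicity just noted, the term containing the initial data is bounded for $t\geq t_0$, and the range $\tau>1$ contributes at most $Cm\int_1^\infty\tau e^{-\tau}\dd\tau$. By \eqref{eq:semigroup}, with $M=M(t)$, the range $\tau\leq1$ contributes at most a constant times
\[
\int_0^1\min\{M,\tau^{-n/2}\}\dd\tau
\leq M^{1-2/n}+M^{1-2/n}\int_{M^{-2/n}}^1\frac{\dd\tau}{\tau}
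\leq2M^{1-2/n}\ln M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Since $S(u)\leq K_SM^{2/n}$, Lemma~\ref{le:laplace} bounds the right side of \eqref{eq:nondiv} by $CM\ln M$ for $t\geq t_0$. Comparison gives
\[
e+u(x,t)\leq Y(t):=M(t_0)+C\int_{t_0}^tM\ln M,\qquad t_0\leq t<T_{\max}.
\]
As $Y$ is increasing and $Y(t_0)=M(t_0)$, it follows that $M\leq Y$. Hence $Y'\leq CY\ln Y$, and
\[
\ln M(t)\leq\ln Y(t)\leq e^{C(t-t_0)}\ln M(t_0).
\]
So $u$ is bounded on bounded time intervals, and $T_{\max}=\infty$ by Lemma~\ref{le:local}.
\end{proof}

\section{Lower bounds for the energy of bounded solutions}\label{sec:lower}

From now on $n\geq4$, $\Omega=B_R$, $r=|x|$, and $m>0$ is fixed. We call initial data \emph{admissible} if they are radial, satisfy the hypotheses of Lemma~\ref{le:energy}, and obey
\[
\int_\Omega u_0=m,\qquad\int_\Omega v_0\leq m,\qquad\int_\Omega w_0\leq m.
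\]

\begin{proposition}\label{prop:lower}
Assume \eqref{h:DS} and \eqref{h:H}. There is $C_*=C_*(n,R,m,s_0,K)$ such that $\F(0)\geq-C_*$ whenever the data are admissible, the solution is global and $u$ is bounded.
\end{proposition}

We fix such a solution for the rest of the section. The letter $C$ now denotes constants that depend only on $n,R,m,s_0,K$, and \emph{not} on the solution. For functions $X,Y$ of time we write
\[
X\preceq Y\quad\text{if}\quad\limsup_{T\to\infty}\frac1T\int_1^T(X-Y)\dd t\leq0,
\]
and $X\simeq Y$ if both $X\preceq Y$ and $Y\preceq X$.

The spectral theorem gives $\|e^{-\tau A}f\|_{H^1}\leq\tau^{-1/2}e^{-\tau/2}\|f\|_2$, and the maximum principle gives $\|e^{-\tau A}f\|_\infty\leq e^{-\tau}\|f\|_\infty$. By \eqref{eq:duhamel}, therefore,
\begin{equation}\label{eq:bounded}
v\text{ and }w\text{ are bounded in }H^1(\Omega)\cap L^\infty(\Omega)\text{ for }t\geq1.
\end{equation}
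Hence $\F\geq-\int_\Omega uv$ is bounded below, and $\int_0^\infty\D<\infty$ by \eqref{eq:energy}. Since also $\int_1^T\sqrt\D=O(\sqrt T)$, we have the following rule:
\begin{equation}\label{eq:rule}
X\simeq0\quad\text{if }|X|\leq\Lambda(\D+\sqrt\D),\text{ or if }X\text{ is the derivative of a bounded function.}
\end{equation}
Here the constant $\Lambda$ may depend on the solution. This is how the unknown bound for $u$ disappears from the estimates.

\begin{lemma}\label{le:reduction}
We have
\[
\F\simeq\int_\Omega G(u)-\frac12\int_\Omega w^2,\qquad
\int_\Omega|v_r|\preceq C,\qquad v(R,\cdot)^2\preceq C.
\]
\end{lemma}

\begin{proof}
From $w_t=u-Aw$ and $Av=w-v_t$ we get
\[
\ddt\int_\Omega vw=\int_\Omega uv-\int_\Omega w^2+2\int_\Omega wv_t.
\]
So $\int_\Omega uv\simeq\int_\Omega w^2$ by \eqref{eq:bounded} and \eqref{eq:rule}. Likewise $\|v_t\|_2^2+\|w-v_t\|_2^2\simeq\|w\|_2^2$, which proves the first claim.

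Next, \eqref{eq:mass} gives $|\partial B_r|\,|v_r|=\big|\int_{B_r}\Delta v\big|\leq2m+\|v_t\|_1$. Hence
\[
\int_\Omega|v_r|\leq R(2m+\|v_t\|_1),\qquad
0\leq n|\Omega|\,v(R,t)=\int_\Omega\nabla\cdot(xv)\leq nm+R\int_\Omega|v_r|.
\]
The other two claims follow, because $\|v_t\|_1\leq C\sqrt\D$.
\end{proof}

It remains to estimate $\int_\Omega w^2$. Put
\[
a:=\begin{cases}1,&n=4,\\0,&n>4,\end{cases}
\qquad\xi(r):=1+a\ln\frac Rr,\qquad\kappa:=\max\{n-4,1\}.
\]
Then $\xi\geq1$, $\xi(R)=1$, $r\xi\leq R$, $r\xi'=-a$ and $\nabla\cdot(\xi x)=n\xi-a$.

\begin{lemma}\label{le:pohozaev}
We have $\displaystyle\frac\kappa2\int_\Omega w^2\preceq n\int_\Omega\xi H(u)+C$.
\end{lemma}

\begin{proof}
The function
\[
E:=v_rw_r+\tfrac12w^2-vw+H(u)
\]
is Lipschitz in $r$, and the equations for $v$ and $w$ give
\begin{equation}\label{eq:E}
E_r+\frac{2(n-1)}{r}v_rw_r=f:=w_rv_t+v_rw_t+H(u)_r-uv_r.
\end{equation}
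We multiply \eqref{eq:E} by $r\xi$ and integrate over $\Omega$.

\emph{The right side.} By \eqref{eq:bounded} and \eqref{eq:rule},
\[
\int_\Omega r\xi(w_rv_t+v_rw_t)=\ddt\int_\Omega r\xi\,wv_r+\int_\Omega r\xi(w_rv_t-wv_{rt})\simeq0.
\]
The term $H(u)_r-uv_r$ equals $u\,(G'(u)-v)_r$ on $\{u>s_0\}$ and $-uv_r$ almost everywhere else. Hence
\[
\int_\Omega r\xi\,|H(u)_r-uv_r|\leq R\bigg(\int_{\{u>s_0\}}\frac{u^2}{S(u)}\bigg)^{1/2}\sqrt\D+Rs_0\int_\Omega|v_r|.
\]
The factor in front of $\sqrt\D$ is bounded in time, since $u$ is bounded and $S$ is continuous and positive on $[s_0,\infty)$. With Lemma~\ref{le:reduction} we conclude that
\begin{equation}\label{eq:f}
\int_\Omega r\xi f\preceq C.
\end{equation}

\emph{The left side.} Integrating the term $r\xi E_r$ by parts gives
\[
\int_\Omega r\xi f=n|\Omega|E(R,t)+\int_\Omega\big((n-2)\xi+a\big)v_rw_r-\int_\Omega(n\xi-a)\Big(\frac{w^2}2-vw+H(u)\Big).
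\]
A second integration by parts, using $v_r(R,t)=0$ and $-\Delta v=w-v-v_t$, gives
\[
\int_\Omega\big((n-2)\xi+a\big)v_rw_r=\int_\Omega\big((n-2)\xi+a\big)w(w-v-v_t)+(n-2)a\int_\Omega\frac{wv_r}{r}.
\]
No terms arise at $r=0$, because $r^{n-1}\xi\to0$. The term containing $v_t$ is $\simeq0$, as $\xi\in L^2(\Omega)$ and $w$ is bounded. Collecting terms and using \eqref{eq:f}, we find
\begin{multline*}
\int_\Omega\frac{(n-4)\xi+3a}{2}\,w^2+(n-2)a\int_\Omega\frac{wv_r}{r}+2\int_\Omega(\xi-a)vw+n|\Omega|E(R,\cdot)\\
\preceq\int_\Omega(n\xi-a)H(u)+C.
\end{multline*}
Here $(\xi-a)vw\geq0$ and $aH(u)\geq0$. At $r=R$ we have $-E\leq vw-\frac12w^2\leq\frac12v^2\preceq C$ by Lemma~\ref{le:reduction}. Therefore
\begin{equation}\label{eq:main}
\int_\Omega\frac{(n-4)\xi+3a}{2}\,w^2+(n-2)a\int_\Omega\frac{wv_r}{r}\preceq n\int_\Omega\xi H(u)+C.
\end{equation}
For $n>4$ this is the assertion.

For $n=4$ the left side of \eqref{eq:main} is $\frac32\int_\Omega w^2+2\int_\Omega wv_r/r$. In this dimension
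\[
\int_\Omega\frac{v_r}{r}\Delta v=|\partial B_1|\int_0^R\big(r^2v_rv_{rr}+3rv_r^2\big)\dd r=2\int_\Omega\Big(\frac{v_r}{r}\Big)^2,
\]
so $2\|v_r/r\|_2\leq\|\Delta v\|_2$. Moreover $\|\Delta v\|_2\leq\|Av\|_2\leq\|w\|_2+\|v_t\|_2$. Thus
\[
-2\int_\Omega\frac{wv_r}{r}\leq\|w\|_2^2+\|w\|_2\|v_t\|_2\simeq\int_\Omega w^2,
\]
and adding this to \eqref{eq:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Since $\F(t)\leq\F(0)$, Lemmas~\ref{le:reduction} and \ref{le:pohozaev} give
\[
-\F(0)\preceq\int_\Omega\Big(\frac n\kappa\,\xi H(u)-G(u)\Big)+C.
\]
Between constants, $\preceq$ means $\leq$. So it suffices to bound the integral by $C$. The integrand is nonpositive where $u<s_0$. Where $u\geq s_0$ we use \eqref{h:H}. If $n>4$, the integrand is at most $nKu/(n-4)$, and $\int_\Omega u=m$. If $n=4$, distinguishing the cases $\ln u\geq\xi$ and $\ln u<\xi$ gives
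\[
\xi H(u)\leq\frac{K\xi u}{\ln u}\leq Ku+\frac{K\xi e^\xi}{\ln s_0},
\]
and $\xi e^\xi=\frac{eR}{r}\ln\frac{eR}{r}$ is integrable over $\Omega$.
\end{proof}

\section{Initial data with low energy. Proof of Theorem~\ref{thm:blowup}}\label{sec:data}

We take for $v_0$ a sum of dyadic bumps. It is a smooth truncation of $\ln(1/r)$ if $n=4$ and of $r^{4-n}$ if $n>4$, up to constants, and the Laplacians of its terms are orthogonal.

\begin{lemma}\label{le:data}
Assume \eqref{h:DS} and \eqref{h:G}. Then $\F(0)$ is not bounded below on the set of admissible data.
\end{lemma}

\begin{proof}
Fix a radial $\chi\in C_0^\infty(B_R)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{R/2}$. Let $\chi_j(x):=\chi(2^jx)$ and $\mu:=m/(2|\Omega|)$. For $N\in\mathbb N$ and $\delta>0$ set
\[
u_0:=\mu+\frac m2\,\frac{2^{nN}\chi_N}{\|\chi\|_1},\qquad
v_0=w_0:=\delta\sum_{j=0}^{N-1}2^{(n-4)j}\chi_j,\qquad
L_N:=\sum_{j=0}^{N-1}2^{(n-4)j}.
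\]
Then $\int_\Omega u_0=m$ and $\int_\Omega v_0=\delta\|\chi\|_1\sum_{j<N}2^{-4j}\leq2\delta\|\chi\|_1$. So the data are admissible once $2\delta\|\chi\|_1\leq m$.

On the support of $\chi_N$ we have $v_0=\delta L_N$. The functions $\Delta\chi_j$ vanish outside the disjoint annuli $2^{-j-1}R\leq r<2^{-j}R$, and $\|\Delta\chi_j\|_2^2=2^{(4-n)j}\|\Delta\chi\|_2^2$. Hence
\[
\int_\Omega u_0v_0\geq\frac m2\delta L_N,\qquad\|\Delta v_0\|_2^2=\delta^2L_N\|\Delta\chi\|_2^2.
\]
As $v_0$ has compact support, Poincar\'e's inequality gives $\|v_0\|_2\leq C\|\Delta v_0\|_2$. Since $w_0-Av_0=\Delta v_0$, there is $C_0$, independent of $N$ and $\delta$, such that
\[
\F(0)\leq\int_\Omega G(u_0)-\Big(\frac m2-C_0\delta\Big)\delta L_N.
\]
Fix $\delta$ so small that $2\delta\|\chi\|_1\leq m$ and $C_0\delta\leq m/4$. As $L_N\to\infty$, it remains to check that $\int_\Omega G(u_0)=o(L_N)$.

We have $u_0=\mu$ outside $B_{2^{-N}R}$, and $\mu\leq u_0\leq c2^{nN}$ with $c$ independent of $N$. Because $G$ is convex and nonnegative,
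\[
\int_\Omega G(u_0)\leq|\Omega|G(\mu)+|\Omega|2^{-nN}G(c2^{nN}).
\]
By \eqref{h:G}, this is $o(N)$ if $n=4$ and $o(2^{(n-4)N})$ if $n>4$. In both cases it is $o(L_N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
By Lemma~\ref{le:data} there are admissible data with $\F(0)<-C_*$. If $u$ were bounded, the solution would be global by Lemma~\ref{le:local}, contrary to Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\gamma:=\alpha+\beta>4/n$ and $s_0:=2$. As $s\to\infty$ we have $D(s)/S(s)\sim cs^{-\gamma}$ with $c=K_D/k_S$. If $\gamma>1$, which is always so for $n=4$, then $G(s)=O(s)$ and $H(s)=O(s^\theta)$ for some $\theta<1$. If $\gamma=1$, then $G(s)=O(s\ln s)$ and $H(s)=O(s)$. If $\gamma<1$, then $G(s)=O(s^{2-\gamma})$ and $H(s)/G(s)\to1-\gamma<\frac{n-4}{n}$. In each case \eqref{h:G} holds, and so does \eqref{h:H} for large $K$. Thus Theorem~\ref{thm:blowup} applies. If $\beta\leq2/n$, then $S(s)\leq k_S(1+s)^{2/n}$, and Theorem~\ref{thm:global} applies as well.
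\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} H. Amann, \emph{Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems}, in: Function Spaces, Differential Operators and Nonlinear Analysis, Teubner-Texte Math. 133, 1993, 9--126.

\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. 94 (1984), 61--66.

\bibitem{DW} M. Ding and W. Wang, \emph{Global boundedness in a quasilinear fully parabolic chemotaxis system with indirect signal production}, Discrete Contin. Dyn. Syst. Ser. B 24 (2019), 4665--4684.

\bibitem{FS17} K. Fujie and T. Senba, \emph{Application of an Adams type inequality to a two-chemical substances chemotaxis system}, J. Differential Equations 263 (2017), 88--148.

\bibitem{FS19} K. Fujie and T. Senba, \emph{Blowup of solutions to a two-chemical substances chemotaxis system in the critical dimension}, J. Differential Equations 266 (2019), 942--976.

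\bibitem{HW} D. Horstmann and G. Wang, \emph{Blow-up in a chemotaxis model without symmetry assumptions}, European J. Appl. Math. 12 (2001), 159--177.

\bibitem{Ji} J. Jiang, \emph{An explicit logistic damping criterion for boundedness in a fully parabolic Keller--Segel system}, arXiv:2608.03869.

\bibitem{ML} X. Mao and Y. Li, \emph{Global solvability and unboundedness in a fully parabolic quasilinear chemotaxis model with indirect signal production}, arXiv preprint, October 2024.

\bibitem{MLL25} X. Mao, M. Liu and Y. Li, \emph{Finite-time blowup in a fully parabolic chemotaxis model involving indirect signal production}, arXiv:2503.12439.

\bibitem{MLL26} X. Mao, M. Liu and Y. Li, \emph{Logarithmic energy--dissipation estimates for radial chemotaxis systems in critical dimensions}, arXiv:2611.37285.

\bibitem{Mi} E. Mitidieri, \emph{A Rellich type identity and applications}, Comm. Partial Differential Equations 18 (1993), 125--151.

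\bibitem{St} H. B. Stewart, \emph{Generation of analytic semigroups by strongly elliptic operators under general boundary conditions}, Trans. Amer. Math. Soc. 259 (1980), 299--310.

\bibitem{TW} Y. Tao and M. Winkler, \emph{A switch in dimension dependence of critical blow-up exponents in a Keller--Segel system involving indirect signal production}, arXiv:2411.06475.

\bibitem{W10a} M. Winkler, \emph{Does a `volume-filling effect' always prevent chemotactic collapse?}, Math. Methods Appl. Sci. 33 (2010), 12--24.

\bibitem{W10b} M. Winkler, \emph{Aggregation vs. global diffusive behavior in the higher-dimensional Keller--Segel model}, J. Differential Equations 248 (2010), 2889--2905.

\end{thebibliography}

\end{document}
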